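\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{assm}{Assumption}
\newtheorem{exa}{Example}
\newenvironment{pf}{\noindent{\bf Proof.}}{\mbox{}\hfill$\Box$\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Lop}{{\mathcal L}}
\newcommand{\oo}[1]{\mathopen]#1\mathclose[}
\newcommand{\co}[1]{[#1\mathclose[}
\newcommand{\oc}[1]{\mathopen]#1]}
\newcommand{\dsc}[1]{{\mathrm e}^{-\Lambda_{#1}}}

\begin{document}

\title{\sc Optimal Stopping of a One-dimensional Diffusion with
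Discounting and Payoffs of Arbitrary Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the infinite horizon optimal stopping problem for an arbitrary
regular one-dimensional diffusion. The discounting and the running payoff
are signed continuous additive functionals, and the terminal payoff is a
real-valued Borel function. No sign, growth or global integrability
condition is imposed on these data. The associated Sturm--Liouville
operator may therefore have conjugate points, in which case it has no
positive solution and no maximum principle. We prove that the value
function is finite if and only if, for every $x$, some solution of the
inhomogeneous equation majorises an explicit obstacle between the two
points conjugate to $x$. The value at $x$ is then the least value at $x$ of
such a solution. We also identify the value function as the only
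distributional solution of a variational inequality that satisfies explicit
boundary conditions and a condition of Jacobi type. Finally, we give a
necessary and sufficient condition for an optimal stopping time to exist.
These results extend the characterisation of Lamberton and Zervos, which
concerns It\^o diffusions, non-negative rewards and positive discounting
rates bounded away from zero.
\end{abstract}

\section{Introduction}

Let $X$ be a regular one-dimensional diffusion in natural scale, with local
times $L^z$. Two signed Radon measures $\kappa$ and $\mu$ define a
discounting functional $\Lambda_t=\int L^z_t\,\kappa(dz)$ and a cumulative
running payoff $A^\mu_t=\int L^z_t\,\mu(dz)$. Given a Borel function $f$,
we study
\begin{equation}\label{vintro}
v(x)=\sup_\tau\e_x\left[\int_0^\tau\dsc{t}\,dA^\mu_t
+\dsc{\tau}f(X_\tau){\bf 1}_{\{\tau<\infty\}}\right],
\end{equation}
where $\tau$ ranges over all stopping times with finite expected cost. The
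relevant operator is $\Lop F=F''-F\kappa$. The most familiar instance of
the problem arises, after a change of scale, from
\begin{equation}\label{SDE}
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad
\Lambda_t=\int_0^t r(Y_s)\,ds .
\end{equation}

Lamberton and Zervos~\cite{LZ} treat (\ref{SDE}) with measurable
coefficients. They assume that the endpoints are inaccessible or absorbing,
that $r\geq r_0>0$ and that $f\geq0$, and they can accommodate a running
payoff whose potential is finite. Let $\varphi$ and $\psi$ be the
decreasing and the increasing fundamental solutions. They prove that $v$ is
finite precisely when $f/(\varphi+\psi)$ is bounded, that a variational
inequality and two boundary conditions then determine $v$, and that
\begin{equation}\label{LZformula}
v(x)=\inf\{A\varphi(x)+B\psi(x)\mid A,B\geq0,\ A\varphi+B\psi\geq f\}.
\end{equation}
They also give sufficient conditions for an optimal stopping time to exist.

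We remove all of the assumptions just listed. The main difficulty is that
$\varphi$ and $\psi$ need not exist once $\kappa$ has a negative part. Two
points are called \emph{conjugate} if they are consecutive zeros of a
non-trivial solution of $\Lop u=0$. If such points exist, then there is no
positive solution, and every non-trivial problem with non-negative payoffs
has infinite value. However, negative discounting inflates costs as well as
rewards. A problem with payoffs of both signs can therefore have a finite
and non-trivial value.

Our first result says that (\ref{LZformula}) survives in a localised form.
Call the interval between the two points conjugate to $x$ the
\emph{window} of $x$. On a side with no conjugate point, the window reaches
the boundary. Apart from an inequality at the boundary, the formula is
\begin{equation}\label{windowintro}
v(x)=\min\{u(x)\mid \Lop u+\mu=0\text{ and }u\geq f^*
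\text{ in the window of }x\},
\end{equation}
and $v$ is finite if and only if none of these sets is empty
(Theorem~\ref{main}.(I)). The obstacle $f^*$ is the upper semicontinuous
envelope $\overline f$ of $f$, raised to $0$ on those components of
$\{\overline f<0\}$ in which waiting is free of cost.

Our second result concerns the variational inequality
\begin{equation}\label{VI}
\max\{\Lop w+\mu,\ f^*-w\}=0 .
\end{equation}
The value function satisfies it, but boundary conditions no longer single
out a solution. In Example~\ref{ex1} there are two $C^1$ solutions with
compact support. We show that the missing requirement is an analogue of
Jacobi's condition: no component of the waiting region may contain a
conjugate pair, and a tangency condition must hold when its endpoints are
conjugate. This gives a necessary and sufficient verification theorem
(Theorem~\ref{main}.(II)). Our third result, Theorem~\ref{exist}, decides
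for each initial condition whether the supremum in (\ref{vintro}) is
attained.

The closest earlier work is as follows. Zervos, Rodosthenous, Lon and
Bernhardt~\cite{ZRLB} extend the theory of \cite{LZ} to equations with
generalised drift. Beibel and Lerche~\cite{BL}, Dayanik and
Karatzas~\cite{DK}, Dayanik~\cite{Da}, Christensen and Irle~\cite{CI} and
\c{C}etin~\cite{C} use concave majorants or changes of measure, and several
of these papers contain criteria for the existence of optimal stopping
times. The discounting is non-negative in all of them. R\"uschendorf and
Urusov~\cite{RU} study running payoffs of a particular shape. Guerra, Nunes
and Oliveira~\cite{GNO} solve the problem for (\ref{SDE}) with $f=0$ and
$r$ of either sign. They assume that the positive part of the running
payoff is non-trivial and has finite potential, and they show that this
excludes conjugate points. Negative rates have also been studied for
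specific option payoffs \cite{AP,BDS,DPT}, and in risk-sensitive stopping,
where Jelito and Stettner~\cite{JS} find that an unbounded terminal cost
can destroy uniqueness for the Bellman equation. We know of no earlier
version of (\ref{windowintro}), or of the uniqueness theorem, that allows
for conjugate points.

Several of our tools are classical. The phase transformation belongs to the
theory of Kummer and Bor\r{u}vka~\cite{Bo}, and it takes over the role of
the change of variable $\psi/\varphi$ in \cite{DK}. Trigonometric convexity
comes from the theory of entire functions (Levin~\cite{Le}), and
Lemma~\ref{barg} is a form of Bargmann's bound~\cite{Ba}. The description
of a stopping time by its occupation and stopping measures comes from the
linear programming approach (see Helmes and Stockbridge~\cite{HS}).

Section~\ref{sec:form} formulates the problem, and Section~\ref{sec:prel}
introduces the phase. Section~\ref{sec:maj} solves a deterministic obstacle
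problem, and Section~\ref{sec:G} studies the discounted local times of a
stopping time. The main theorems are proved in Section~\ref{sec:sol}.
Sections~\ref{sec:ram} and~\ref{sec:ex} contain consequences and examples.

\section{The diffusion and the stopping problem}\label{sec:form}

Let $X$ be a regular diffusion without killing on an interval $\CI$ with
endpoints $\alpha<\beta$. There is no loss of generality in taking $X$ in
natural scale. Each endpoint is inaccessible, absorbing or reflecting, and
sticky points are allowed. We fix a filtration that satisfies the usual
conditions and relative to which $X$ is strong Markov. The proofs will show
that the value function does not depend on this choice.

We write $\CE$ for $\CI$ with its absorbing endpoints removed, $\zeta$ for
the exit time from $\CE$, and $T_y=\inf\{t\geq0\mid X_t=y\}$. To treat all
boundaries at once, we attach to $\CE$ the half-line $\oo{-\infty,\alpha}$
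if $\alpha$ is reflecting, and $\oo{\beta,\infty}$ if $\beta$ is
reflecting. The result is an open interval $\CJ=\oo{e_-,e_+}$. We call
$e_\pm$ its \emph{ends}. An end is \emph{attached} if it is the infinite
end of an attached half-line.

Up to time $\zeta$, the process $X$ is a time change of a Brownian motion
that is reflected at the reflecting endpoints. We use the following
standard consequences (see \cite[Chapter~5]{IM} and
\cite[Chapter~VI]{RY}). For $z\in\CE$, let $L^z$ be one half of the
semimartingale local time of $X$ at $z$, computed from within $\CE$ at a
reflecting endpoint. It is jointly continuous on $\CE\times\co{0,\zeta}$,
it increases only when $X=z$, and it is strictly positive immediately after
$T_z$. On an attached half-line we put $L^z=L^\alpha$ or $L^z=L^\beta$, as
appropriate, and we write $A^\eta_t=\int_\CJ L^z_t\,\eta(dz)$. The speed
measure $m$ is a Radon measure on $\CE$ with $A^m_t=t$. We abbreviate
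``difference of two convex functions'' to d.c. If $F$ is d.c.\ on $\CJ$ and
constant near each attached end, then the It\^o--Tanaka formula shows that
\begin{equation}\label{tanaka}
F(X_t)-A^{F''}_t\ \text{ is a local martingale on }\co{0,\zeta}.
\end{equation}
Here the part of $F''$ on an attached half-line accounts for the reflection
term.

The following is our only assumption on the data.

\begin{assm}{\rm
The measures $\kappa$ and $\mu$ are signed Radon measures on $\CE$, and
$f:\CI\to\R$ is Borel-measurable.}
\end{assm}

We put $\Lambda=A^\kappa$. Killing and elastic boundaries can be included
in $\kappa$. In the case of (\ref{SDE}), $X=p(Y)$ for the scale function
$p$, and $\kappa$ is the image under $p$ of $2r(\sigma^2p')^{-1}dy$. The
assumption then asks only that $r/\sigma^2$ be locally integrable.

We call an absorbing endpoint $e$ \emph{paying} if
$\int|z-e|\,|\kappa|(dz)$ converges at $e$. This is precisely the condition
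for $A^{|\kappa|}_\zeta$ to be finite when $X$ is absorbed at $e$, and
$A^{|\kappa|}_\zeta=\infty$ a.s.\ on that event otherwise (see
\cite[Section~2]{C}). At an absorbing endpoint that is not paying we set
$\dsc{\zeta}=0$. This is the true value if $\kappa\geq0$, and a convention
in general.

The performance index is
\[
J_x(\tau)=\e_x\left[\int_0^{\tau\wedge\zeta}\dsc{t}\,dA^\mu_t
+\dsc{\tau\wedge\zeta}f(X_{\tau\wedge\zeta})
{\bf 1}_{\{\tau<\infty\}}\right].
\]
The \emph{cost} of $\tau$ is the same expression with the negative parts
$\mu^-$, $f^-$ in place of $\mu$, $f$. Let $\T_x$ be the set of
$[0,\infty]$-valued stopping times with finite cost. For every other
stopping time the index is $-\infty$ or undefined. The value function is
\[
v(x)=\sup_{\tau\in\T_x}J_x(\tau),\qquad x\in\CE .
\]
On an attached half-line we give $v$ its value at the reflecting endpoint.

Finally, let $\overline f$ be the upper semicontinuous envelope of the
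restriction of $f$ to $\CE$. Call a connected component of
$\{y\in\CE\mid\overline f(y)<0\}$ \emph{free} if $\mu^-$ does not charge
it, and define
\[
f^*(y)=\begin{cases}0,&\text{if $y$ is in a free component},\\
\overline f(y),&\text{for all other }y\in\CE,\\
-\infty,&\text{if }y\in\CJ\setminus\CE.\end{cases}
\]
This function is upper semicontinuous on $\CJ$. It equals $\overline f$ on
$\CE$ if $f\geq0$ or if $\mu^-$ has full support.

\section{Preliminaries on the phase}\label{sec:prel}

For a d.c.\ function $F$ on $\CJ$, let $\Lop F$ be the measure
$F''-F\kappa$. First derivatives are right-hand derivatives unless
indicated otherwise. The initial value problem for $\Lop u+\mu=0$ has a
unique solution on $\CJ$, and the Wronskian of two solutions of $\Lop u=0$
is constant (see \cite{ET}). We fix a solution $q$ of $\Lop q+\mu=0$, and
solutions $u_1,u_2$ of $\Lop u=0$ with $u_1u_2'-u_1'u_2=1$. We write
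\[
(u_1,u_2)=R\,(\cos\theta,\sin\theta),
\]
with $R>0$ and $\theta$ continuous. Since $\theta'=R^{-2}$, the
\emph{phase} $\theta$ is an increasing homeomorphism of $\CJ$ onto an
interval $\Theta=\oo{\theta_-,\theta_+}$. We put
$\theta(e_\pm)=\theta_\pm$ and denote by $\overline\Theta$ the closure of
$\Theta$ in $\R$. Two points are conjugate exactly when their phases differ
by $\pi$. An end $e$ is \emph{oscillatory} if $\theta(e)$ is infinite.

For a function $F$ on $\CJ$, let $\hat F=(F/R)\circ\theta^{-1}$. If $F/R$
has a limit at an end $e$, we denote it by $\hat F[e]$. For a measure
$\eta$, let $\hat\eta$ be the image of $R\eta$ under $\theta$, so that
$\int F\,d\eta=\int\hat F\,d\hat\eta$.

\begin{defn}{\rm
An end $e$ is an \emph{outlet} if it is not oscillatory and
$\int|s-\theta(e)|\,\hat\mu^-(ds)$ converges at $\theta(e)$.}
\end{defn}

It will turn out that the outlets are the non-oscillatory ends near which
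one can go on waiting at a finite cost.

A \emph{sinusoid} is a function $A\cos s+B\sin s$. For $0<b-a<\pi$ and
$\xi,s\in\oo{a,b}$, we define the \emph{chord} of a function $W$ and the
Green function by
\begin{align*}
\Pi_{a,b}W(\xi)&=\frac{W(a)\sin(b-\xi)+W(b)\sin(\xi-a)}{\sin(b-a)},\\
\Gamma_{a,b}(\xi,s)&=\frac{\sin(\xi\wedge s-a)\,\sin(b-\xi\vee s)}
{\sin(b-a)} .
\end{align*}
We set $\Gamma_{a,b}=0$ for all other $\xi,s$. If $W$ is d.c.\ near
$[a,b]$, then
\begin{equation}\label{green}
W(\xi)=\Pi_{a,b}W(\xi)-\int\Gamma_{a,b}(\xi,s)\,(W''+W)(ds).
\end{equation}
We also use the \emph{arch} $\chi_c(s)=\sin(s-c){\bf 1}_{[c,c+\pi]}(s)$,
which satisfies $\chi_c''+\chi_c=\delta_c+\delta_{c+\pi}$.

\begin{lem}\label{phase}
{\rm (I)} A function $F$ is d.c.\ if and only if $\hat F$ is, and then
$\widehat{\Lop F}=\hat F''+\hat F$.

\noindent{\rm (II)} An attached half-line has phase length less than $\pi$,
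and $R(y)/|y|$ has a limit in $\oo{0,\infty}$ along it. An attached end $e$
is an outlet, and $\hat q[e]$ is finite.

\noindent{\rm (III)} A paying endpoint $e$ is not oscillatory, and $R$ has
a limit $R(e)\in\oo{0,\infty}$ there.

\noindent{\rm (IV)} At an outlet $e$, the limit $\hat q[e]$ exists in
$\co{-\infty,\infty}$. Formula (\ref{green}) for $W=\hat q$ remains valid
when $a$, $b$ or both are phases of outlets.
\end{lem}
\begin{pf}
We have $\hat F'\circ\theta=RF'-R'F$, and hence
$d(\hat F'\circ\theta)=RF''-FR''$. The choices $F=u_1,u_2$ give
$\Lop R=R^{-3}dy$. Therefore
$d(\hat F'\circ\theta)=R\,\Lop F-(F/R)\,d\theta$, which is (I).

On an attached half-line, $u_1$, $u_2$ and $q$ are affine, and $(u_1,u_2)$
runs along half of a straight line that misses the origin. This gives (II).

If $e=\beta$ is paying, then $u(y)=1+\int_{\oo{y,e}}(z-y)u(z)\,\kappa(dz)$
has a bounded solution near $e$ by the contraction principle. The functions
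$u$ and $u(y)\int_y^eu^{-2}$ are independent solutions of $\Lop u=0$, with
limits $1$ and $0$. Thus $(u_1,u_2)$ converges to a non-zero vector, and
(III) follows.

For (IV), let $e=e_+$ and take $c$ close to $\theta_+$. For $s>c$, the
function $\hat q(s)+\int_{\oc{c,s}}\sin(s-z)\,\hat\mu(dz)$ is a sinusoid.
Both claims follow by monotone convergence, applied to $\hat\mu^+$ and
$\hat\mu^-$ separately, because $\Gamma_{a,b}$ increases with the interval.
\end{pf}

For each end we put
\[
h_e=f^+(e)/R(e)\ \text{ if $e$ is a paying endpoint},\qquad
h_e=0\ \text{ otherwise}.
\]

A real function $W$ on an open interval is \emph{trigonometrically
concave}, or \emph{t-concave}, if it is d.c.\ and $W''+W\leq0$. On an
interval of length less than $\pi$ centred at $c$, regard
$W(s)/\cos(s-c)$ as a function of $\tan(s-c)$. This turns sinusoids into
affine functions and t-concavity into concavity. We therefore have the
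following facts.
\begin{itemize}
\item[(T1)] A real function is t-concave if and only if it dominates all of
its chords. A continuous function is t-concave if, near every point, it is
dominated by a sinusoid that agrees with it at that point.
\item[(T2)] A t-concave function has a limit in $\co{-\infty,\infty}$ at
each finite endpoint of its interval. We always extend it by these limits.
\end{itemize}
Let $\ell$ be the \emph{tangent} of $W$ at $\xi$, namely the sinusoid with
$\ell(\xi)=W(\xi)$ and $\ell'(\xi)=W'(\xi)$. Then $W(s)-\ell(s)$ is the
integral of $\sin|s-z|$ against $(W''+W)(dz)$ between $\xi$ and $s$. This
gives a third fact.
\begin{itemize}
\item[(T3)] A t-concave function is dominated by its tangent at $\xi$ at
all points within distance $\pi$ of $\xi$. In particular, a non-negative
t-concave function on an interval of length greater than $\pi$ vanishes
identically.
\end{itemize}

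\begin{lem}\label{barg}
Let $H>0$ be d.c.\ on an open interval containing $\co{c,d}$, where
$d\leq\infty$. Put $y(s)=\int_c^sH^{-2}$ and $k=(H''+H)^+$, and suppose
that $\int_{\oo{c,d}}yH\,dk<\infty$. Then $d<\infty$. If, in addition,
$H''+H\geq0$ on $\oo{c,d}$, then some sinusoid $\ell$ satisfies
$H/2\leq\ell\leq H$ near $d$.
\end{lem}
\begin{pf}
Choose $c'\in\oo{c,d}$ with $\int_{\oo{c',d}}yH\,dk\leq\frac12$. By the
contraction principle, the equation
\[
N(s)=1-\int_{\oo{s,d}}\bigl(y(z)-y(s)\bigr)N(z)H(z)\,k(dz)
\]
has a solution on $\oo{c',d}$ with $\frac12\leq N\leq1$. It satisfies
$d(H^2N')=-NH\,dk$. For $\ell=NH$ we obtain
\[
H(\ell''+\ell)=d(H^2N')+\ell\,(H''+H)=-\ell\,(H''+H)^- .
\]
Thus $\ell$ is positive and t-concave, so $d-c'\leq\pi$ by (T3). It is a
sinusoid if $(H''+H)^-=0$.
\end{pf}

\section{Analytic characterisations of least majorants}\label{sec:maj}

In this section, $g:\R\to[-\infty,\infty]$ is an upper semicontinuous
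function that equals $-\infty$ outside $\overline\Theta$. We assume that
\begin{equation}\label{ND}
\text{each }\xi\in\Theta\text{ lies in some }\oo{a,b}\text{ with }
b-a<\pi\text{ and }g(a),g(b)>-\infty .
\end{equation}
A \emph{majorant} of $g$ is a t-concave function $W$ on $\Theta$ such that
$W\geq g$ on $\overline\Theta$. For $\xi\in\Theta$, let $\CK(\xi)$ be the
set of sinusoids that dominate $g$ on $\oo{\xi-\pi,\xi+\pi}$.

\begin{thm}\label{major}
{\rm (I)} The function $g$ has a majorant if and only if
$\CK(\xi)\neq\emptyset$ for all $\xi\in\Theta$. In this case, it has a
least majorant, which is given by
\[
V(\xi)=\min\{\ell(\xi)\mid\ell\in\CK(\xi)\}.
\]
{\rm (II)} A majorant $W$ equals $V$ if and only if
\begin{itemize}
\item[{\rm (a)}] $W''+W$ does not charge the open set
$\{s\in\Theta\mid W(s)>g(s)\}$;
\item[{\rm (b)}] $W=g$ at each finite endpoint of $\Theta$; and
\item[{\rm (c)}] each component $\oo{a,b}$ of the set in {\rm (a)} has
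$b-a\leq\pi$, and $\inf_{\oo{a,b}}(W-g)/\chi_a=0$ if $b-a=\pi$.
\end{itemize}
\end{thm}
\begin{pf}
{\em Proof of\/} (I). By (T3), the tangent at $\xi$ of any majorant $W$
belongs to $\CK(\xi)$, and so $W\geq V$. It remains to show that, if no
$\CK(\xi)$ is empty, then the minimum is attained and $V$ is a majorant.

Suppose that $\xi_n\to\xi\in\Theta$, that $\ell_n\in\CK(\xi_n)$, and that
$\ell_n(\xi_n)$ is bounded above. Take $a,b$ as in (\ref{ND}). For large
$n$ we have $\ell_n(a)\geq g(a)$, $\ell_n(b)\geq g(b)$ and
$\ell_n(\xi_n)=\Pi_{a,b}\ell_n(\xi_n)$. The two weights in this chord have
positive limits, so $(\ell_n)$ is bounded. Each of its limit points belongs
to $\CK(\xi)$. Hence the minimum is attained, and $V$ is real-valued and
lower semicontinuous.

Fix $\xi$ and a minimiser $\ell\in\CK(\xi)$. We claim that $\ell(a)=g(a)$
for some $a\in\oc{\xi-\pi,\xi}$. Otherwise, upper semicontinuity gives
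$c\in\oo{\xi,\xi+\pi}$ and $\varepsilon>0$ such that
$\ell\geq g+\varepsilon$ on $[c-\pi,c]$. The sinusoid $\sin(c-\cdot)$ is
positive at $\xi$ and non-positive on the rest of
$\oo{\xi-\pi,\xi+\pi}$ outside $[c-\pi,c]$. Thus
$\ell-\varepsilon\sin(c-\cdot)\in\CK(\xi)$, which contradicts minimality.

Now let $s\in\Theta$ satisfy $\xi<s<a+\pi$, and let $\tilde\ell\in\CK(s)$
be a minimiser at $s$. Suppose that $\tilde\ell(s)>\ell(s)$. Since
$\tilde\ell(a)\geq g(a)=\ell(a)$ and $s-a<\pi$, the sinusoid
$\tilde\ell-\ell$ is non-negative on $[a,s]$. It is therefore non-positive
on $[a+\pi,s+\pi]$, and so $\ell\geq\tilde\ell\geq g$ on
$\co{\xi+\pi,s+\pi}$. As $\ell\geq g$ on $\oo{s-\pi,\xi+\pi}$, we conclude
that $\ell\in\CK(s)$, contradicting the minimality of $\tilde\ell$. Thus
$V\leq\ell$ on a right neighbourhood of $\xi$, and by symmetry on a left
neighbourhood as well. It follows that $V$ is continuous, and it is
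t-concave by (T1).

Plainly $V\geq g$ on $\Theta$. If $\theta_+<\infty$ and
$g(\theta_+)>-\infty$, then (\ref{ND}) provides
$a\in\oo{\theta_+-\pi,\theta_+}$ with $g(a)>-\infty$. We have
$V\geq\Pi_{a,\theta_+}g$ on $\oo{a,\theta_+}$, and so
$V(\theta_+)\geq g(\theta_+)$. The other endpoint is similar.

{\em Proof of\/} (II). If $V(\xi)>g(\xi)$, then replacing $V$ by its chord
on a small interval around $\xi$ produces a majorant. Hence $V$ satisfies
(a). If (b) or (c) failed for $V$, then there would be an arch with
$\chi_c\not\equiv0$ on $\Theta$ and an $\varepsilon>0$ such that
$V-\varepsilon\chi_c\geq g$ on $\overline\Theta$. For (b), take an arch
that meets $\Theta$ only near the endpoint in question. For a component
with $b-a>\pi$, take $[c,c+\pi]\subset\oo{a,b}$. For $b-a=\pi$, take $c=a$.
Since $V-\varepsilon\chi_c$ is t-concave, this contradicts (I).

Conversely, suppose that $W$ satisfies (a)--(c). Since $W\geq V\geq g$, we
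need only consider a component $\oo{a,b}$. There $W$ is a sinusoid, so
$D=V-W\leq0$ is t-concave, and $D(a)=D(b)=0$. If $b-a<\pi$, then $D\geq0$
by (T1). If $b-a=\pi$, then every tangent of $D$ is non-negative at both
$a$ and $a+\pi$, and hence is a multiple of $\sin(\cdot-a)$. Thus
$D/\chi_a$ attains its maximum at every point of $\oo{a,b}$, and so it is
constant. Since $W-g\geq-D$, condition (c) forces $D=0$.
\end{pf}

\section{Discounted local times and Dynkin's formula}\label{sec:G}

Fix $x\in\CE$ and put $\xi=\theta(x)$. With a stopping time $\tau$ we
associate the function and the measure
\[
G_\tau(z)=\e_x\left[\int_0^{\tau\wedge\zeta}\dsc{t}\,dL^z_t\right],\qquad
\rho_\tau(dz)=\e_x\left[\dsc{\tau}{\bf 1}_{\{\tau<\zeta,\,X_\tau\in dz\}}
\right]
\]
on $\CJ$. Both may be infinite. We set $\hat G_\tau=0$ outside $\Theta$,
and we call $\tau$ \emph{proper} if $G_\tau$ is finite everywhere. For a
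paying endpoint $e$, let
$H_\tau(e)=\e_x[\dsc{\zeta}{\bf 1}_{\{T_e\leq\tau,\,T_e<\infty\}}]$. For
$\tau\in\T_x$ we have
\begin{equation}\label{Jbound}
J_x(\tau)\leq\int G_\tau\,d\mu+\int f\,d\rho_\tau
+\sum_{e:\,h_e>0}f(e)H_\tau(e).
\end{equation}

Let $K_n\ni x$ be compact intervals that increase to $\CE$, and define
\[
S_n=n\wedge\inf\{t\geq0\mid X_t\notin K_n\text{ or }
{\textstyle\sup_z}L^z_t\geq n\}.
\]
Then $S_n<\zeta$ and $S_n\uparrow\zeta$. For $F$ as in (\ref{tanaka}), all
terms in the integration by parts formula for $\dsc{t}F(X_t)$ are bounded
up to time $S_n$. Therefore
\begin{equation}\label{dynkin}
\int F\,d\rho_{\tau\wedge S_n}=F(x)+\int G_{\tau\wedge S_n}\,d\Lop F .
\end{equation}

\begin{lem}\label{struct}
Let $\tau$ be any stopping time.

\noindent{\rm (I)} For $z\in\CE$, $G_\tau(z)>0$ if and only if
$\p_x(T_z<\tau\wedge\zeta)>0$. The set $\{G_\tau>0\}$ is empty or an open
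interval containing $x$. If $a<b$ are points of $\overline\Theta$ with
$b-a<\pi$, then
\begin{equation}\label{maxp}
\hat G_\tau\leq\Pi_{a,b}\hat G_\tau+R(x)\Gamma_{a,b}(\xi,\cdot)
\quad\text{on }\oo{a,b}.
\end{equation}

\noindent{\rm (II)} Let $U\subseteq\CJ$ be an open interval. Then $G_\tau$
is finite on $U$ if and only if it is finite at one point of $U$ and
$\rho_\tau$ is locally finite on $U$. In this case, $G_\tau$ is d.c.\ and
$\Lop G_\tau=\rho_\tau-\delta_x$ on $U$.

\noindent{\rm (III)} If $\tau$ is proper, then $\hat G_\tau$ is d.c.\ on
$\R$ and
\begin{equation}\label{Geq}
\hat G_\tau''+\hat G_\tau=\hat\rho_\tau-R(x)\delta_\xi
+\sum_eM_\tau(e)\delta_{\theta(e)},
\end{equation}
where the sum is over the non-oscillatory ends and
$0\leq M_\tau(e)<\infty$. At a paying endpoint,
$R(e)H_\tau(e)\leq M_\tau(e)$.
\end{lem}
\begin{pf}
Write $G=G_\tau$, $\rho=\rho_\tau$ and $G_n=G_{\tau\wedge S_n}$. The
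functions $G_n$ are continuous and increase to $G$. Each of them is
constant near an attached end and vanishes near any other end. Hence
$\hat G_n$ tends to $0$ at the finite endpoints of $\Theta$. By
(\ref{dynkin}) and Lemma~\ref{phase},
\begin{equation}\label{Gn}
\hat G_n''+\hat G_n\geq-R(x)\delta_\xi\quad\text{on }\Theta .
\end{equation}

{\em Proof of\/} (I). The first claim holds because $L^z$ starts to
increase at $T_z$. The second follows from the continuity of the paths and
the lower semicontinuity of $G$. By (\ref{green}) and (\ref{Gn}), each
$G_n$ satisfies (\ref{maxp}), and we let $n\to\infty$.

{\em Proof of\/} (II). Let $F\geq0$ be d.c.\ with compact support in $\CJ$.
Put $\lambda=\kappa^++m$ and $\eta=F''-F\lambda$. We claim that
\begin{equation}\label{dynkin2}
\int F\,d\rho+\int G\,d\eta^-
=F(x)+\int G\,d\eta^++\int GF\,d(\lambda-\kappa)
\quad\text{in }[0,\infty].
\end{equation}
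For $\tau\wedge S_n$ this is (\ref{dynkin}). By monotone convergence, it
suffices to show that
$\e_x[\dsc{S_n}F(X_{S_n}){\bf 1}_{\{S_n<\tau\}}]\to0$ whenever the
left-hand side of (\ref{dynkin2}) is finite.

For $t\geq S_n$, let $D_t=\exp(A^\lambda_{S_n}-A^\lambda_t)$. Then
$D_tF(X_t)-\int_{S_n}^tD\,dA^\eta$ is a local martingale. The process
$D_tF(X_t)$ is bounded and tends to $0$ as $t\uparrow\zeta$. Indeed, $X$
leaves the support of $F$ if $\zeta<\infty$, and
$D_t\leq{\mathrm e}^{S_n-t}$. We apply optional stopping at
$\tau\wedge S_k$, let $k\to\infty$, and use the inequality
$\dsc{S_n}D_t\leq\dsc{t}$. This gives
\[
\e_x\bigl[\dsc{S_n}F(X_{S_n}){\bf 1}_{\{S_n<\tau\}}\bigr]\leq
\e_x\bigl[\dsc{\tau}F(X_\tau){\bf 1}_{\{S_n<\tau<\zeta\}}\bigr]
+\int(G-G_n)\,d\eta^- .
\]
The right-hand side tends to $0$, and (\ref{dynkin2}) follows.

Suppose that $G(z)<\infty$ for some $z\in U$ and that $\rho$ is locally
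finite on $U$. Given $y<z<y'$ in $U$, let $F$ vanish outside $\oo{y,y'}$,
equal $1$ at $z$, and solve $F''=F\lambda$ on $\oo{y,z}$ and on
$\oo{z,y'}$. Such a continuous $F\geq0$ exists because $\lambda\geq0$. The
measure $\eta^-$ is carried by $\{z\}$, and $\eta^+$ has atoms at $y$ and
$y'$. By (\ref{dynkin2}), $G(y)$ and $G(y')$ are finite.

Conversely, let $G$ be finite on $U$. By (\ref{Gn}), the functions
$-\hat G_n-R(x)\sin(\cdot-\xi){\bf 1}_{\oo{\xi,\infty}}$ are t-concave. By
(T1), so is their limit on $\theta(U)$. Thus $G$ is d.c.\ on $U$, and the
right-hand side of (\ref{dynkin2}) is finite for $F$ supported in $U$.
Hence $\rho$ is locally finite on $U$, and $\Lop G=\rho-\delta_x$ there.

{\em Proof of\/} (III). By (\ref{maxp}), $\hat G$ tends to $0$ at a finite
endpoint of $\Theta$. Near that endpoint, $\hat G\geq0$ and $-\hat G$ is
t-concave, so the one-sided derivative of $\hat G$ there is finite. Its
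absolute value is $M_\tau(e)$, and (\ref{Geq}) follows from (II).

Let $e$ be paying. Choose $F\geq0$ such that $\hat F$ is the restriction of
a smooth function that equals $\cos(\cdot-\theta(e))$ near $\theta(e)$ and
vanishes outside a small neighbourhood of $\theta(e)$ not containing $\xi$.
Then $\Lop F$ has compact support in $\CJ$, and $F(y)\to R(e)$ as $y\to e$.
By Fatou's lemma, (\ref{dynkin}) and (\ref{Geq}),
\[
\int F\,d\rho+R(e)H_\tau(e)\leq\int G\,d\Lop F
=\int F\,d\rho+M_\tau(e)<\infty ,
\]
which is the last claim.
\end{pf}

We next evaluate exit times. Define
\[
g_0=\hat f-\hat q\ \text{ on }\theta(\CE),\qquad
g_0(\theta(e))=h_e-\hat q[e]\ \text{ for each outlet }e,
\]
and $g_0=-\infty$ elsewhere. A \emph{short interval} is an interval
$\oo{a,b}$ with $\theta(b)-\theta(a)<\pi$ such that each of $a,b$ is a
point of $\CE$ or an outlet. We put $\tau_{a,b}=T_a\wedge T_b$, where $T_e$
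is replaced by $\infty$ for an end with $h_e=0$.

\begin{lem}\label{exit}
If $\oo{a,b}$ is a short interval containing $x$, then
$\tau_{a,b}\in\T_x$,
$\hat G_{\tau_{a,b}}=R(x)\Gamma_{\theta(a),\theta(b)}(\xi,\cdot)$, and
\begin{equation}\label{Jexit}
J_x(\tau_{a,b})=q(x)+R(x)\,\Pi_{\theta(a),\theta(b)}\,g_0(\xi).
\end{equation}
\end{lem}
\begin{pf}
Write $\tau=\tau_{a,b}$. The function $G_\tau$ vanishes outside
$\oo{a,b}$, so $\tau$ is proper by (\ref{maxp}). As $\rho_\tau$ does not
charge $\oo{a,b}$, the formula for $\hat G_\tau$ follows from (\ref{Geq})
and (\ref{green}). The atom of $\hat G_\tau''$ at $\theta(b)$ is therefore
\begin{equation}\label{mass}
R(x)\,\frac{\sin(\xi-\theta(a))}{\sin(\theta(b)-\theta(a))}.
\end{equation}
This number equals $R(b)\rho_\tau(\{b\})$ if $b\in\CE$, and it equals
$M_\tau(b)$ if $b$ is an outlet.

If $b$ is an end with $h_b>0$, then (\ref{mass}) also equals
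$R(b)H_\tau(b)$. One inequality is Lemma~\ref{struct}.(III). For the other,
fix $c\in\oo{x,b}$ and let $y\uparrow b$. We have $\p_y(T_b<T_c)\to1$ and
\[
\e_y\bigl[A^{|\kappa|}_{T_c\wedge T_b}\bigr]\leq
\int_{\oo{c,b}}(b-y\vee z)\,|\kappa|(dz)\to0 .
\]
Hence $\liminf\e_y[\dsc{\zeta}{\bf 1}_{\{T_b<T_c\}}]\geq1$. The strong
Markov property at $T_y$ gives
$H_\tau(b)\geq\lim\rho_{\tau_{a,y}}(\{y\})$, and we apply (\ref{mass}) with
$y$ in place of $b$.

The same statements hold at $a$. The running cost is finite by the
definition of an outlet, and the expected running payoff is
$R(x)(\hat q-\Pi_{\theta(a),\theta(b)}\hat q)(\xi)$ by
Lemma~\ref{phase}.(IV). Adding the terminal payoffs gives (\ref{Jexit}).
\end{pf}

The next lemma replaces the usual supermartingale argument. It needs no
growth condition at an end that is not an outlet.

\begin{lem}\label{verif}
Let $w$ be d.c.\ on $\CJ$, with $\nu:=-(\Lop w+\mu)\geq0$ and with a finite
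limit $\hat w[e]$ at every outlet. Let $\tau$ be proper, and suppose that
$\int G_\tau\,d\mu^-+\int w^-d\rho_\tau<\infty$. Then $M_\tau(e)>0$ only if
$e$ is an outlet, and
\[
\int G_\tau\,d(\mu+\nu)+\int w\,d\rho_\tau
+\sum_{\text{\rm outlets }e}M_\tau(e)\,\hat w[e]\leq w(x).
\]
\end{lem}
\begin{pf}
We drop the subscript $\tau$ and put $B=\hat G'\hat w-\hat G\hat w'$. By
(\ref{Geq}),
\[
dB=\hat w\,d\hat\rho+\hat G\,d(\hat\mu+\hat\nu)-w(x)\delta_\xi
\quad\text{on }\Theta .
\]
The negative part of this measure is finite, so $B$ has a limit
$B_+\in\oc{-\infty,\infty}$ at $\theta_+$. Put $e=e_+$, and let $M(e)=0$ if
$e$ is oscillatory. By symmetry, it suffices to prove that
$B_+=-M(e)\hat w[e]$ if $M(e)>0$, and that $B_+\leq0$ if $M(e)=0$.

If $M(e)>0$, then $\hat G(s)\sim M(e)(\theta_+-s)$. Since
$\int\hat G\,d\hat\mu^-<\infty$, the end $e$ is an outlet, and
$\hat G'\hat w\to-M(e)\hat w[e]$. Hence $\hat G\hat w'$ has a limit,
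possibly infinite. This limit is $0$, because otherwise $\hat w$ would
diverge at $\theta_+$.

Now let $M(e)=0$, and suppose that $B\geq\varepsilon>0$ on
$\co{c,\theta_+}$ for some $c>\xi$. If $\hat G$ vanished at a point of this
interval, then $\hat G$ and $B$ would vanish to the right of it by
Lemma~\ref{struct}.(I). Thus $\hat G>0$ there, and
\begin{equation}\label{ratio}
(\hat w/\hat G)'\leq-\varepsilon\hat G^{-2}.
\end{equation}

Assume first that $\hat w>0$ on $\co{c,\theta_+}$. Then
$(\hat G/\hat w)'\geq\varepsilon\hat w^{-2}$, and so
$\hat G(s)\geq\varepsilon\hat w(s)\int_c^s\hat w^{-2}$. Since
$(\hat w''+\hat w)^+\leq\hat\mu^-$, Lemma~\ref{barg} applies with
$H=\hat w$ and gives $\theta_+<\infty$. But then
$\hat G(s)=O(\theta_+-s)$, and (\ref{ratio}) makes $\hat w$ negative near
$\theta_+$, a contradiction.

After increasing $c$, we may therefore assume that $\hat w(c)\leq0$. By
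(\ref{ratio}), $\hat w^-(s)\geq\varepsilon\hat G(s)\int_c^s\hat G^{-2}$.
Since $\int\hat w^-d\hat\rho<\infty$, Lemma~\ref{barg} applies with
$H=\hat G$. Thus $\theta_+<\infty$, and near $\theta_+$ the function
$\hat G$ dominates a positive sinusoid. This contradicts $M(e)=0$.
\end{pf}

\section{The solution of the stopping problem}\label{sec:sol}

For a non-oscillatory end $e$, we define
\[
\gamma_e=\max\left\{\limsup_{y\to e}\frac{f^*(y)-q(y)}{R(y)},\
g_0(\theta(e))\right\},
\]
where $y$ runs through $\CJ$. Recall that the second entry is
$h_e-\hat q[e]$ at an outlet and $-\infty$ otherwise. From now on,
\[
g=\widehat{f^*}-\hat q\ \text{ on }\Theta,\qquad
g(\theta(e))=\gamma_e,\qquad
g=-\infty\ \text{ outside }\overline\Theta .
\]
This function is upper semicontinuous. It satisfies (\ref{ND}) because $f$
is real-valued and because of Lemma~\ref{phase}.(II).

We first bound $v$ from below and from above. Let $v_0\leq v$ be the value
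function obtained by using only stopping times of the augmented natural
filtration of $X$. These can be concatenated by means of the shift
operators on the canonical space.

\begin{lem}\label{lower}
Either $v_0\equiv\infty$, or $\hat v_0-\hat q$ is a majorant of $g$.
\end{lem}
\begin{pf}
Put $V_0=\hat v_0-\hat q$ on $\Theta$ and, for the moment, $V_0=g_0$ at the
phases of outlets. None of these values is $-\infty$. At time $\tau_{a,b}$,
we may continue with any stopping time of finite cost instead of stopping.
The strong Markov property and Lemma~\ref{exit} therefore give
\begin{equation}\label{DPP}
V_0(\theta(x))\geq\Pi_{\theta(a),\theta(b)}V_0(\theta(x))
\end{equation}
for every $x\in\CE$ and every short interval $\oo{a,b}\ni x$. By
(\ref{DPP}), an infinite value spreads in finitely many steps to any point
of $\theta(\CE)$. So assume that all values are finite.

On the image of an attached half-line, $V_0$ is the chord of its values at
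the two endpoints, because $v_0$ is constant there. Interpolating a concave
function linearly across a gap in its domain preserves concavity. Hence
(\ref{DPP}) shows that $V_0$ is t-concave on $\Theta$. It also shows that
the limit of $V_0$ at an outlet $e$ is at least $g_0(\theta(e))$. In
particular, $v_0$ is continuous and $v_0\geq\overline f$. It remains to
prove that $v_0\geq0$ on each free component $U$.

From a point $y\in\CE$ with $\overline f(y)\geq0$, there are stopping times
of arbitrarily small cost. This is clear if $f(y)\geq0$. Otherwise, there
are points $y_n\to y$, say $y_n>y$, with $f^-(y_n)\to0$. Fix $a<y$ such
that $\oo{a,y_n}$ is short for large $n$. By Lemma~\ref{exit} and
(\ref{mass}), the cost of $\tau_{a,y_n}$ tends to $0$.

Starting in $U$, wait until the exit time $T$ from $U$, which costs
nothing. If $T\geq\zeta$, never stop. Otherwise $X_T$ is one of at most two
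points at which $\overline f\geq0$. On the event $\{k-1<\dsc{T}\leq k\}$,
continue with a stopping time of cost at most $\varepsilon/k$. The total
cost is at most $\varepsilon$, and so $v_0\geq-\varepsilon$ on $U$.
\end{pf}

For the upper bound, suppose that $g$ has a majorant, and let $V$ be the
least one. Put
\begin{equation}\label{w}
w=q+R\,(V\circ\theta),\qquad\nu=-(\Lop w+\mu)\geq0 .
\end{equation}
Then $w\geq f^*$. At an outlet we have
$\infty>V(\theta(e))\geq h_e-\hat q[e]>-\infty$, so $\hat w[e]$ is finite
and $\hat w[e]\geq h_e$. On an attached half-line,
Theorem~\ref{major}.(II) shows that $w$ is affine with $\hat w[e]=0$, so
$w$ is constant there.

Given $\tau\in\T_x$, let $Z$ be the closure in $\CJ$ of
$\{G_\tau=\infty\}$, and define
\[
\tau_n=\tau\wedge\inf\{t\geq S_n\mid X_t\in Z\},\qquad
\rho^Z_n(dz)=\e_x\bigl[\dsc{\tau_n}
{\bf 1}_{\{\tau_n<\tau,\,X_{\tau_n}\in dz\}}\bigr].
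\]

\begin{lem}\label{upper}
{\rm (I)} We have $w\geq0$ on $Z$. If $Z$ accumulates at a non-oscillatory
end $e$, then $e$ is an outlet and $\hat w[e]=h_e=0$.

\noindent{\rm (II)} Each $\tau_n$ satisfies the assumptions of
Lemma~\ref{verif}, $G_{\tau_n}\uparrow G_\tau$, and
\begin{multline}\label{defect}
J_x(\tau)+\int G_\tau\,d\nu+\int(w-f)\,d\rho_\tau\\
+\limsup_{n\to\infty}\Bigl[\int w\,d\rho^Z_n
+\sum_{\text{\rm outlets }e}M_{\tau_n}(e)\bigl(\hat w[e]-h_e\bigr)\Bigr]
\leq w(x).
\end{multline}
Every term added to $J_x(\tau)$ here is non-negative.
\end{lem}
\begin{pf}
Let $U$ be a component of $\{\overline f<0\}$ that is not free. Since the
cost is finite, $G_\tau$ is finite somewhere in $U$ and $\rho_\tau$ is
locally finite on $U$. We enlarge $U$ by the attached half-line at any
reflecting endpoint that it contains. By Lemma~\ref{struct}.(II), $G_\tau$
is finite on $U$. Thus $f^*\geq0$ at each point of $\CE$ where
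$G_\tau=\infty$. Since $w$ is continuous, and since $w$ and $G_\tau$ are
constant on attached half-lines, $w\geq0$ on $Z$.

Suppose that $Z$ accumulates at $e_+$ and that $\theta_+<\infty$. By
(\ref{maxp}) with $b=\theta_+$, no point of
$\overline\Theta\cap\oo{\theta_+-\pi,\theta_+}$ has $\hat G_\tau<\infty$.
Hence $\oo{\theta_+-\pi,\theta_+}\subseteq\Theta$, and $\hat G_\tau=\infty$
on this interval. So $\hat\mu^-$ does not charge it, $e_+$ is an outlet,
and $\hat w$ is non-negative and t-concave there. A tangent of $\hat w$ is
then non-negative at both $\theta_+-\pi$ and $\theta_+$, so it vanishes at
both. Thus $0\leq h_{e_+}\leq\hat w[e_+]\leq0$, and (I) is proved.

For $z\in Z$, the local time $L^z$ does not increase between $S_n$ and
$\tau_n$, so $G_{\tau_n}(z)\leq G_{S_n}(z)<\infty$. For $z\notin Z$, we
have $G_{\tau_n}(z)\leq G_\tau(z)<\infty$. Thus $\tau_n$ is proper. Since
$\tau_n\wedge\zeta\uparrow\tau\wedge\zeta$, we have
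$G_{\tau_n}\uparrow G_\tau$. Also, $\rho_{\tau_n}=\rho_n'+\rho_n^Z$, where
$\rho'_n\uparrow\rho_\tau$ and $\rho_n^Z$ is carried by $Z$. In particular,
$\int w^-d\rho_{\tau_n}\leq\int f^-d\rho_\tau<\infty$, and
Lemma~\ref{verif} gives
\[
\int G_{\tau_n}\,d(\mu+\nu)+\int w\,d\rho'_n+\int w\,d\rho^Z_n
+\sum_{\text{outlets }e}M_{\tau_n}(e)\,\hat w[e]\leq w(x).
\]
The first two terms converge to $\int G_\tau\,d(\mu+\nu)$ and
$\int w\,d\rho_\tau$. If $h_e>0$, then $Z$ does not accumulate at $e$ by
(I), and so $H_{\tau_n}(e)\uparrow H_\tau(e)$. By Lemma~\ref{struct}.(III),
\[
f(e)H_\tau(e)\leq\liminf_{n\to\infty}h_eM_{\tau_n}(e),
\]
and the right-hand side is $0$ unless $e$ is an outlet. These facts and
(\ref{Jbound}) imply (\ref{defect}).
\end{pf}

We can now state the main result. As in \cite{LZ}, the variational
inequality is understood in terms of measures.

\begin{defn}{\rm
A d.c.\ function $w$ on $\CJ$ \emph{solves} (\ref{VI}) if $w\geq f^*$, the
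measure $-(\Lop w+\mu)$ is non-negative, and this measure does not charge
the open set $\CW=\{y\in\CJ\mid w(y)>f^*(y)\}$.}
\end{defn}

For $x\in\CJ$, let $\CU(x)$ be the set of solutions $u$ of $\Lop u+\mu=0$
such that
\begin{align*}
u(y)&\geq f^*(y)&&\text{for all }y\in\CE\text{ with }
|\theta(y)-\theta(x)|<\pi,\\
\hat u[e]&\geq h_e&&\text{for all outlets $e$ with }
|\theta(e)-\theta(x)|<\pi .
\end{align*}

\begin{thm}\label{main}
The following statements hold for the problem of Section~\ref{sec:form}.

\noindent{\rm (I)} If $\CU(x)=\emptyset$ for some $x\in\CJ$, then
$v\equiv\infty$. Otherwise, $v$ is real-valued and
\[
v(x)=\min\{u(x)\mid u\in\CU(x)\}\quad\text{for all }x\in\CJ .
\]

\noindent{\rm (II)} A function $w:\CJ\to\R$ equals $v$ if and only if
\begin{itemize}
\item[{\rm (a)}] $w$ solves the variational inequality (\ref{VI});
\item[{\rm (b)}] $\lim_{y\to e}(w(y)-q(y))/R(y)=\gamma_e$ at each
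non-oscillatory end $e$; and
\item[{\rm (c)}] each component $\oo{a,b}$ of $\CW$ has
$\theta(b)-\theta(a)\leq\pi$ and, in the case of equality,
\[
\inf_{y\in\oo{a,b}}\frac{w(y)-f^*(y)}{R(y)\sin(\theta(y)-\theta(a))}=0 .
\]
\end{itemize}
\end{thm}
\begin{pf}
The map $u\mapsto\hat u-\hat q$ is a bijection from $\CU(x)$ onto
$\CK(\theta(x))$. If one of these sets is empty, then $g$ has no majorant
by Theorem~\ref{major}.(I), and $v\equiv\infty$ by Lemma~\ref{lower}.
Otherwise, let $w$ be given by (\ref{w}). Lemma~\ref{upper} gives
$v\leq w$, and Lemma~\ref{lower} gives $w\leq v_0\leq v$. Hence
$v=v_0=q+R\,(V\circ\theta)$. Both parts are now the corresponding parts of
Theorem~\ref{major}, written in the original variable by means of
Lemma~\ref{phase}.(I).
\end{pf}

No boundary condition is needed at an oscillatory end. If $\alpha$ is
reflecting, then (a) and (b) make $w$ constant to the left of $\alpha$. The
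variational inequality at $\alpha$ is then the Robin-type condition
\[
\max\bigl\{w'(\alpha)-w(\alpha)\kappa(\{\alpha\})+\mu(\{\alpha\}),\
f^*(\alpha)-w(\alpha)\bigr\}=0 .
\]

We turn to the existence of optimal stopping times. When $v$ is finite, let
$\nu=-(\Lop v+\mu)$ and
\[
\CS=\{y\in\CE\mid v(y)=f(y)\}\cup\{\text{outlets $e$ with }\hat v[e]=h_e\}
\cup\{\text{oscillatory ends}\}.
\]
This set involves $f$ itself and need not be closed.

\begin{thm}\label{exist}
Suppose that $v$ is finite, and let $x\in\CE$. There is a $\tau\in\T_x$
with $J_x(\tau)=v(x)$ if and only if both of the following hold.

\noindent{\rm (I)} There are $a\leq x\leq b$ in $\CS$ with
$\nu(\oo{a,b})=0$.

\noindent{\rm (II)} The points $a_0=\sup\{y\in\CS\mid y\leq x\}$ and
$b_0=\inf\{y\in\CS\mid y\geq x\}$ satisfy $\theta(b_0)-\theta(a_0)<\pi$, or
else $v\equiv0$ on $\oo{a_0,b_0}$.

\noindent Under {\rm (I)} and the first alternative in {\rm (II)}, either
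$\tau=0$ or the exit time from a short interval is optimal.
\end{thm}
\begin{pf}
If $x\in\CS$, then both conditions hold and $\tau=0$ is optimal. So let
$x\notin\CS$.

{\em Sufficiency.} Under the first alternative, we can move $a,b$ towards
$a_0,b_0$ within $\CS$ until $\oo{a,b}$ is short. Then $V$ is a sinusoid on
$[\theta(a),\theta(b)]$ and equals $g_0$ at the endpoints. By
(\ref{Jexit}), $\tau_{a,b}$ is optimal.

Suppose instead that $\theta(b_0)-\theta(a_0)\geq\pi$ and that $v\equiv0$
on $\oo{a_0,b_0}$. Then $v(x)=0$, and $\mu=-\nu-\Lop v$ vanishes on
$\oo{a_0,b_0}$. We use the following rule. In $\oo{a_0,b_0}$ we wait, and
we never stop if $X$ stays there until $\zeta$. At $a_0\in\CE$ we stop if
$a_0\in\CS$, and receive $0$. If $a_0\in\CE\setminus\CS$, then points
$a'\in\CS\cap\oo{a,a_0}$ accumulate at $a_0$. In this case we fix
$c\in\CE\cap\oo{a_0,b_0}$ close to $a_0$ and run a \emph{stage}: we wait
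until $\tau_{a',c}$, stop if $X$ is at $a'$, and resume the rule if it is
at $c$. We act in the same way at $b_0$.

Since $f(a')=v(a')$ and $v(c)=0$, Lemma~\ref{exit} shows that the expected
payoff of a stage is $v(a_0)=0$. Its cost tends to $0$ as
$a'\uparrow a_0$. At the $k$-th stage we choose $a'$, depending on the
integer part of the current discount factor, so that this stage contributes
at most $2^{-k}$ to the total cost. The stages cannot accumulate before
$\zeta$ because the paths are continuous. The resulting stopping time has
finite cost and index $0=v(x)$.

{\em Necessity.} Let $\tau$ be optimal. Then all the additional terms in
(\ref{defect}) vanish. In particular, $X_\tau\in\CS$ a.s.\ on
$\{\tau<\zeta\}$, and so $\tau>0$ a.s. Thus $\{G_\tau>0\}$ is an interval
$\oo{c,d}\ni x$, and $\nu(\oo{c,d})=0$. By symmetry, (I) will follow if
$\CS$ meets $[c,x]$. Suppose that it does not.

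Since $G_\tau$ is constant on attached half-lines, $c$ is a point of $\CE$
or an end. If $c\in\CE$, take $y\in\oo{c,x}$. With positive probability,
$X$ reaches $y$ before $\tau\wedge\zeta$ and then reaches $c$ before $x$.
It cannot be stopped in $[c,x]$, so $G_\tau(c)>0$, a contradiction.

If $c$ is an end, then it is not oscillatory, and $Z$ does not accumulate
at it by Lemma~\ref{upper}.(I). Hence all the measures $\rho_{\tau_n}$
vanish on a fixed neighbourhood of $c$. By (\ref{Geq}),
$\hat G_{\tau_n}=M_{\tau_n}(c)\sin(\cdot-\theta(c))$ on a fixed right
neighbourhood of $\theta(c)$. As $G_{\tau_n}\uparrow G_\tau>0$, the numbers
$M_{\tau_n}(c)$ increase to a positive limit. By Lemma~\ref{verif} and
(\ref{defect}), $c$ is an outlet with $\hat v[c]=h_c$. Thus $c\in\CS$,
again a contradiction.

To prove (II), suppose that $\theta(b_0)-\theta(a_0)\geq\pi$. Choose $s$
with $\xi=\theta(x)\in[s,s+\pi]\subseteq[\theta(a_0),\theta(b_0)]$. We
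integrate $\chi_s$ against (\ref{Geq}) for $\tau_n$. Since $\rho_\tau$ does
not charge $\oo{a_0,b_0}$, we obtain
\begin{equation}\label{archtest}
\int\chi_s\,d\hat\rho^Z_n
=R(x)\chi_s(\xi)+\hat G_{\tau_n}(s)+\hat G_{\tau_n}(s+\pi).
\end{equation}
The right-hand side increases to a positive limit because $G_\tau(x)>0$.
Thus $Z$ meets $\oo{a_0,b_0}$, and $G_\tau=\infty$ on all of this interval
by Lemma~\ref{struct}.(II). As $J_x(\tau)$ is finite, $\mu$ vanishes there.
Therefore $\hat v$ is a non-negative sinusoid on
$\oo{\theta(a_0),\theta(b_0)}$, and so it equals $C\sin(\cdot-s)$ for some
$C\geq0$. Finally, $\int v\,d\rho^Z_n\to0$ by (\ref{defect}), and
(\ref{archtest}) forces $C=0$.
\end{pf}

\section{Ramifications}\label{sec:ram}

For non-negative rewards, the phase length $\Delta=\theta_+-\theta_-$
separates three regimes.

\begin{cor}\label{tri}
Suppose that $\mu=0$ and $f\geq0$.

\noindent{\rm (I)} If $\Delta<\pi$, put
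$\varphi=R\sin(\theta_+-\theta)/\sin\Delta$ and
$\psi=R\sin(\theta-\theta_-)/\sin\Delta$. Then $v$ is finite if and only if
$f/(\varphi+\psi)$ is bounded on $\CE$. In this case,
\[
v(x)=\min\{A\varphi(x)+B\psi(x)\mid A\geq h_{e_-},\ B\geq h_{e_+},\
A\varphi+B\psi\geq f\text{ on }\CE\},
\]
and $v$ is the only solution of (\ref{VI}) such that
\[
\lim_{e_-}\frac v\varphi=h_{e_-}\vee\limsup_{e_-}\frac{f^*}\varphi
\quad\text{and}\quad
\lim_{e_+}\frac v\psi=h_{e_+}\vee\limsup_{e_+}\frac{f^*}\psi .
\]

\noindent{\rm (II)} If $\Delta=\pi$, put $\psi=R\sin(\theta-\theta_-)$.
Then $v\equiv\infty$ unless $h_{e_-}=h_{e_+}=0$, in which case
$v=\psi\sup_\CE(f/\psi)$. When $v$ is finite, an optimal stopping time
exists if and only if this supremum is attained.

\noindent{\rm (III)} If $\Delta>\pi$, then $v\equiv\infty$ unless $f=0$ on
$\CE$ and $h_{e_-}=h_{e_+}=0$.
\end{cor}
\begin{pf}
Take $q=0$. Every non-oscillatory end is an outlet. If $\Delta\leq\pi$,
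then $\CU(x)$ does not depend on $x$ and involves both ends. Part (I)
follows from Theorem~\ref{main}, whose condition (c) is vacuous when
$\Delta<\pi$. If $\Delta=\pi$, then a sinusoid that is non-negative at
$\theta_-$ and $\theta_+$ vanishes at both. This gives the formula in (II),
and the last claim of (II) follows from Theorem~\ref{exist} with $\nu=0$.
If $\Delta>\pi$ and $v$ is finite, then $\hat v\geq0$ is t-concave, so it
vanishes by (T3).
\end{pf}

In the setting of \cite{LZ} there are two independent positive solutions,
so $\Delta<\pi$. Part (I) then recovers the finiteness criterion, the
uniqueness theorem and formula (\ref{LZformula}) of that paper.

\begin{cor}\label{eps}
If $v$ is finite and $f^*=\overline f$ on $\CE$, then, for $x\in\CE$,
\[
v(x)=f(x)\vee\sup\{J_x(\tau_{a,b})\mid\oo{a,b}\ni x\text{ is short}\}.
\]
\end{cor}
\begin{pf}
Here $g$ is the upper semicontinuous envelope of $g_0$. By (\ref{Jexit}),
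it suffices to approximate $V(\xi)$ by chords of $g_0$ when $v(x)>f(x)$. If
$V(\xi)=g(\xi)$, fix one endpoint of the chord and let the other tend to
$\xi$ along a sequence on which $g_0\to g(\xi)$. Otherwise, $\xi$ lies in a
component $\oo{a,b}$ of $\{V>g\}$, and it is enough to use chords of $g$.
If $b-a<\pi$, then $V(\xi)=\Pi_{a,b}g(\xi)$. If $b-a=\pi$, then for small
$\varepsilon>0$ there is an $s\neq\xi$ in $\oo{a,b}$ with
$(V-g)(s)\leq\varepsilon\chi_a(s)$. Whichever of $\Pi_{a,s}g(\xi)$ and
$\Pi_{s,b}g(\xi)$ is defined is at least $V(\xi)-\varepsilon$.
\end{pf}

The principle of smooth fit takes the following form.

\begin{cor}
Suppose that $v$ is finite, that $v(y)=f(y)$ at some
$y\in\oo{\alpha,\beta}$, and that $f$ has one-sided derivatives at $y$.
With $j=f(y)\kappa(\{y\})-\mu(\{y\})$, we have
\[
f'_+(y)\leq v'_+(y)\leq v'_-(y)+j\leq f'_-(y)+j .
\]
\end{cor}
\begin{pf}
The middle inequality says that $\nu(\{y\})\geq0$. The others hold because
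$y$ minimises $v-f$.
\end{pf}

\section{Examples}\label{sec:ex}

In all three examples, $X$ is a standard Brownian motion and
$\Lambda_t=-t/2$. Thus $m(dy)=2\,dy$ and $\kappa(dy)=-dy$, and we may take
$R=1$ and $\theta(y)=y$. Both ends are oscillatory.

The first example shows that condition (c) of Theorem~\ref{main} is needed,
and that no growth condition or smooth fit can replace it.

\begin{exa}\label{ex1}{\rm
Let $f=0$ and $\mu(dy)=(c-y^2)\,dy$ with $c>0$, so that
\[
v(x)=\sup_{\tau\in\T_x}\e_x\left[\frac12\int_0^\tau{\mathrm e}^{t/2}
(c-X_t^2)\,dt\right].
\]
We take $q(y)=y^2-c-2$. For $b\in\oo{0,\pi}$, define
\[
C(b)=b^2-2+2b\cot b,\qquad
w_b(y)=\Bigl(q(y)+\frac{2b}{\sin b}\cos y\Bigr){\bf 1}_{\{|y|<b\}} .
\]
If $C(b)=c$, then $w_b$ is $C^1$ and $c<b^2$. Also, $w_b>0$ on
$\oo{-b,b}$, because $y/\sin y$ increases on $\oo{0,\pi}$. Thus $w_b$
solves (\ref{VI}). We have $C'(b)=2\cot b\,(1-b\cot b)$. Hence $C$
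increases from $0$ to $c_*=\pi^2/4-2$ on $\oc{0,\pi/2}$, and then decreases
to $-\infty$.

If $c<c_*$, then $C(b)=c$ has two roots $b_1<\pi/2<b_2$. Both $w_{b_1}$ and
$w_{b_2}$ are $C^1$ solutions of (\ref{VI}) with compact support.
Theorem~\ref{main} shows that $v=w_{b_1}$, and the exit time from
$\oo{-b_1,b_1}$ is optimal.

If $c=c_*$, then $v=w_{\pi/2}$, because smooth fit implies the tangency
condition in (c). By Theorem~\ref{exist}, no stopping time is optimal for
$|x|<\pi/2$, although the data are smooth and the waiting region is
bounded.

If $c>c_*$, then every solution of $\Lop u+\mu=0$ satisfies
$u(-\pi/2)+u(\pi/2)=2(c_*-c)<0$. Hence $\CU(0)=\emptyset$ and
$v\equiv\infty$.}
\mbox{}\hfill$\Box$\end{exa}

The second example shows that the value can be infinite although the
payoffs of exit times are uniformly bounded. In particular,
Corollary~\ref{eps} fails without its finiteness assumption.

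\begin{exa}{\rm
Let $\mu(dy)=-dy$ and $f=\frac32{\bf 1}_D$, where
$D=\{-2\pi/3,0,2\pi/3\}$. We take $q=1$. The values of a sinusoid on $D$
sum to $0$, so the values on $D$ of any solution of $\Lop u+\mu=0$ sum to
$3<\frac92$. Hence $\CU(0)=\emptyset$ and $v\equiv\infty$.

On the other hand, the exit time from an open interval that contains $x$
and has length at least $\pi$ has infinite cost. For shorter intervals we
use (\ref{Jexit}), where $g_0=\frac12$ on $D$ and $g_0=-1$ elsewhere. A
chord with both endpoints in $D$ is at most $1$. Any other chord is at most
$\frac12$, because $\sin s-\sin s'\leq\sin(s+s')$ when $s,s'\geq0$ and
$s+s'\leq\pi$. Thus no first exit time from an interval earns more than
$2$.}
\mbox{}\hfill$\Box$\end{exa}

The last example explains the obstacle $f^*$ and the second alternative in
Theorem~\ref{exist}.

\begin{exa}{\rm
Let $f=-{\bf 1}_{\oo{-2,2}}$ and $\mu(dy)=-{\bf 1}_{\{|y|>2\}}\,dy$. Then
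$f^*=0$ and $v=0$. The exit time from $\oo{-2,2}$ is optimal, although its
expected discount factor is infinite for $|x|<2$. The set
$\{v>\overline f\}$ is an interval of length $4>\pi$. Theorem~\ref{main}
would therefore be false with $\overline f$ in place of $f^*$.}
\mbox{}\hfill$\Box$\end{exa}

\end{document}
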